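\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{{\rm d}}
\def\Li{{\rm Li}_2}

\begin{document}

\begin{center}
{\Large\bf The photon PDF with a rapidity gap: an exact formula\\[1mm] and next-to-leading logarithmic resummation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the photon distribution of a proton whose dissociation products must stay out of a rapidity gap. We show that it equals an integral of the electron--proton cross section with the same veto, to all orders in $\alpha_s$ and including hadronisation. For a perturbative veto threshold we resum it to next-to-leading logarithmic accuracy. Radiation into the gap, including the non-global logarithms, then acts as a shift of the gap edge by one universal function. We derive an exact sum rule for this function at large $N_c$, show that it grows without bound, and calculate it analytically through four loops.
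\end{abstract}

\section{Introduction}

Two-photon production of lepton and $W$ pairs at the LHC is usually selected by a veto on additional central activity. The protons need not stay intact, and single dissociation can dominate the selected sample~\cite{ATLAS}. One therefore needs the flux of photons from a proton that breaks up without filling the gap.

Harland-Lang, Khoze and Ryskin~\cite{HKR} constructed such a photon PDF by requiring, within the DGLAP evolution, that the quark in the last $q\to q\gamma$ splitting lie beyond the gap. This is correct for the leading logarithms. They noted that the veto on the NLO splitting is only approximate, that hadronisation is omitted, and that the distribution lacks the formal definition of an inclusive PDF.

The inclusive photon PDF has since been expressed exactly through the structure functions $F_2$ and $F_L$~\cite{LUX}. These also underlie the current calculations with a gap~\cite{SF,FLSS,SC4,BHL}. However, $F_2$ and $F_L$ do not say where the dissociation products go. The veto is therefore applied to a Born-level quark, or to the output of a shower and hadronisation model with no stated logarithmic accuracy for this observable. A recent Herwig study~\cite{Herwig} is of the latter kind. Quark and gluon beam functions with a rapidity cut, and the non-global logarithms that accompany them, were analysed in~\cite{MPT}. We know of no exact formula for the vetoed photon PDF, and no resummation of it beyond the leading logarithms.

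We give both here. The exact formula is (\ref{exact}), which extends the result of~\cite{LUX} to a veto on the hadronic final state. The next-to-leading logarithmic (NLL) result is (\ref{nll}). It uses the theory of non-global logarithms of Dasgupta and Salam~\cite{DS} and of Banfi, Marchesini and Smye (BMS)~\cite{BMS}. Its new ingredient is a function $\Delta(t)$, for which we obtain the sum rule (\ref{sum}) and the expansion (\ref{series}).

Section~\ref{sec:exact} derives the exact formula and two kinematic bounds. Section~\ref{sec:nll} contains the resummation, and Section~\ref{sec:delta} the calculation of $\Delta$. Soft survival and the size of the effect at the LHC are discussed in Section~\ref{sec:lhc}, and Section~\ref{sec:conc} gives our conclusions.

\section{The vetoed photon distribution}\label{sec:exact}

We use $k^\pm=k^0\pm k^3$ and a lightlike vector $n$ with $n\cdot k=k^+$. A proton of momentum $p$, mass $m$ and rapidity $y_p$ emits a photon of momentum $q$ and turns into a system $X$. Set
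\be\label{kin}
x=\frac{q^+}{p^+},\qquad Q^2=-q^2,\qquad z=\frac{-2x\,p\cdot q}{Q^2},\qquad q_t^2=(1-z)Q^2-x^2m^2 .
\ee
The last relation follows from the first three, and the Bjorken variable is $x/z$. The gap is the region $y<y_g$, and as in~\cite{HKR} we write $\delta=y_p-y_g$.

Let ${\cal V}(X)$ be 1 if $X$ passes the veto and 0 otherwise. We require only that it be symmetric under rotations about the beam axis and reflections in planes containing it. The spin-averaged hadronic tensor with the veto is
\be
W^{\mu\nu}_{\cal V}=\frac1{4\pi}\sum_X(2\pi)^4\delta^4(p-q-P_X)\,{\cal V}(X)\,\langle p|j^\mu|X\rangle\langle X|j^\nu|p\rangle .
\ee
Current conservation holds for each $X$, so $q_\mu W^{\mu\nu}_{\cal V}=0$. We work with one-photon exchange, and postpone rescattering between the two protons to Section~\ref{sec:lhc}.

Suppose the photon initiates a process of scale $M\gg Q$. In the gauge $n\cdot A=0$ only the polarisations $\epsilon_i=e_i-n\,(e_i\cdot q)/(n\cdot q)$ contribute at leading power, where $e_{1,2}$ are transverse unit vectors~\cite{Budnev}. After the azimuthal average they enter through $\sum_i\epsilon_i^\mu\epsilon_i^\nu$. Up to terms proportional to $q^\mu$ or $q^\nu$, this sum is
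\be
d^{\mu\nu}=-g^{\mu\nu}+\frac{Q^2n^\mu n^\nu}{(n\cdot q)^2}.
\ee
The cross section is then $\int\d x\,\gamma\,\hat\sigma$, with $\hat\sigma$ evaluated for a real photon and
\be\label{def}
\gamma(x,\mu^2;\delta)=x\int\frac{\d^4q}{(2\pi)^4}\,\delta\Big(x-\frac{q^+}{p^+}\Big)\,\frac{(4\pi)^2\alpha^2(Q^2)}{\alpha(\mu^2)\,Q^4}\;d_{\mu\nu}W^{\mu\nu}_{\cal V}.
\ee
The prefactor $x$ is the ratio of the photon and proton flux factors. The coupling $\alpha(Q^2)$ includes vacuum polarisation, and $1/\alpha(\mu^2)$ compensates the coupling in $\hat\sigma$, as in~\cite{LUX}. We take (\ref{def}) as the definition of the vetoed PDF. Since $\d^4q=\frac\pi2(\d x/x)\,Q^2\d Q^2\d z$ after the azimuthal integration,
\be\label{luxv}
x\gamma=\frac1{2\pi\alpha(\mu^2)}\int_x^1\frac{\d z}z\int_{Q^2_{\min}}^\infty\frac{\d Q^2}{Q^2}\,\alpha^2(Q^2)\,\sigma_{\cal V},
\qquad \sigma_{\cal V}\equiv xz\,d_{\mu\nu}W^{\mu\nu}_{\cal V},
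\ee
with $Q^2_{\min}=x^2m^2/(1-z)$. For ${\cal V}=1$ the contraction gives the integrand of~\cite{LUX},
\be\label{sr}
\sigma_1=\Big(Y(z)+\frac{2x^2m^2}{Q^2}\Big)F_2(x/z,Q^2)-z^2F_L(x/z,Q^2),\qquad Y(z)=1+(1-z)^2 .
\ee

With a veto, $W_{\cal V}$ depends on $n$ and no longer reduces to two structure functions. The contraction we need can nevertheless be measured directly. Define
\be
l=\frac{Q^2}{2\,n\cdot q}\,n,\qquad l'=l+q .
\ee
Both vectors are lightlike with positive energy. They describe a massless electron that hits the proton head on and scatters with momentum transfer $Q^2$. By (\ref{kin}), the inelasticity and the squared collision energy are
\be
\frac{-p\cdot q}{p\cdot l}=z,\qquad s_{ep}=m^2+\frac{Q^2}x .
\ee
Again dropping terms proportional to $q^\mu$ or $q^\nu$, the lepton tensor is
\be
L^{\mu\nu}=4l^\mu l^\nu-Q^2g^{\mu\nu}=Q^2d^{\mu\nu}.
\ee
The electron beam points along $n$, so $\cal V$ is the same function of the hadron momenta in the two problems. The $ep$ cross section with the veto is therefore
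\be
\frac{\d^2\sigma^{ep}_{\cal V}}{\d Q^2\d z}=\frac{\pi\alpha^2(Q^2)}{p\cdot l\;Q^4}\,L_{\mu\nu}W_{\cal V}^{\mu\nu}=\frac{2\pi\alpha^2(Q^2)}{zQ^4}\,\sigma_{\cal V}.
\ee
At fixed $x$ and $Q^2$, the range $x\le z\le1-x^2m^2/Q^2$ in (\ref{luxv}) is the whole kinematic range of the $ep$ collision. Hence
\be\label{exact}
\boxed{\;x\gamma(x,\mu^2;\delta)=\frac1{4\pi^2\alpha(\mu^2)}\int\d Q^2\;Q^2\,\frac{\d\sigma^{ep}_{\cal V}}{\d Q^2}\bigg|_{s_{ep}=m^2+Q^2/x}\;}
\ee
No expansion in $\alpha_s$ or $m/Q$ has been made. The formula includes elastic scattering, resonances and hadronisation, and it holds for a veto on charged tracks. Cuts on pseudorapidity are applied in the frame where the proton has its LHC energy.

We next bound the range of $Q^2$ in which the veto acts. Here and below we take
\be\label{veto}
E_T\equiv\sum_{y_i<y_g}m_{t,i}<E_0,\qquad Q_\delta\equiv x\,m\,e^\delta ,
\ee
where $m_t$ is the transverse mass. For a central system of mass $M$ and rapidity $y_M$, one has $Q_\delta\simeq Me^{y_M-y_g}$.

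A particle in the gap has $m_t<k^-e^{y_g}$, and (\ref{kin}) gives $p^+P_X^-=(1+x)m^2+zQ^2/x$. Summing over particles,
\be\label{low}
E_T\le\frac{zQ^2+x(1+x)m^2}{Q_\delta}.
\ee
Every final state therefore passes the veto if
\be
Q^2<Q_-^2\equiv\big[E_0Q_\delta-x(1+x)m^2\big]/z .
\ee
The same is true for a veto on tracks with $p_t>E_0$ and pseudorapidity below $y_g>0$, since such a track has $y<y_g$ and $m_t>E_0$.

A particle outside the gap has $k_t\le k^+e^{-y_g}$. Transverse momentum balance then gives $q_t\le E_0+(1-x)me^\delta$ for any state that satisfies (\ref{veto}). No state passes if
\be
Q^2>Q_+^2\equiv\big[(E_0+(1-x)me^\delta)^2+x^2m^2\big]/(1-z).
\ee
Being cross sections, the integrands obey $0\le\sigma_{\cal V}\le\sigma_1$. Thus $x\gamma$ lies between the inclusive integrals cut off at $Q_-^2$ and at $Q_+^2$.

Two consequences follow. First, (\ref{def}) is ultraviolet finite and needs no factorisation scheme. Its only $\mu$ dependence is $1/\alpha(\mu^2)$, which reproduces the photon Sudakov factor of~\cite{HKR}. Second, if $E_0Q_\delta\gg1\,{\rm GeV}^2$, the whole non-perturbative range of $Q^2$ is given exactly by the measured $F_2$ and $F_L$.

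\section{Radiation into the gap}\label{sec:nll}

We now take $Q_\delta\gg E_0\gg\Lambda_{\rm QCD}$. Let $L$ denote the logarithm of $Q_\delta$ over $E_0$ or over a hadronic scale, and count $\alpha_sL\sim1$. Logarithms of $x$ and $z$ are not counted as large. The leading terms in $\gamma$ are $\alpha L(\alpha_sL)^k$, and the NLL terms are $\alpha(\alpha_sL)^k$.

At Born level the struck quark has $k^+=x(1-z)p^+/z$ and transverse momentum $q_t$. Neglecting $m$ against $Q$, its rapidity $y_q$ is given by
\be\label{u}
u\equiv e^{2(y_g-y_q)}=\frac{q_t^2}{\mu_z^2}=\frac{Q^2}{Q_z^2},\qquad \mu_z=\frac{1-z}z\,Q_\delta,\qquad Q_z^2=\frac{\mu_z^2}{1-z}.
\ee
The condition imposed in~\cite{HKR} is $u<1$. It is not sufficient, because soft gluons are not ordered in rapidity and can enter the gap even when the quark does not.

By (\ref{exact}) we may treat this as a problem in deep inelastic scattering (DIS). Boost the gap edge to zero rapidity. For $u\sim1$ the quark then has energy of order $\mu_z$, and the veto restricts the energy flow into a hemisphere that contains no hard parton. Radiation collinear to the proton is unrestricted, so the ordinary quark and gluon PDFs apply.

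For such observables the terms $(\alpha_sL)^k$ multiply the Born cross section by the veto probability $G$ of the colour dipole formed by the incoming and outgoing quarks; see~\cite{DS} and Appendix~A of~\cite{BMS}. This established factorisation is the dynamical input to our resummation. There is only one incoming coloured parton, so by colour conservation the Coulomb phases are an overall factor and cancel. Thus
\be\label{fact}
\sigma_{\cal V}=\sigma_1\big[\Theta(1-u)\,G(u,t_z)+R(u)\big],\qquad t_z=\frac{N_c}\pi\int_{E_0}^{\mu_z}\frac{\d k}k\,\alpha_s(k),
\ee
where $R$ is of order $\alpha_s(\alpha_sL)^k$ at fixed $u$.

We must check that the integral of $R$ with the measure $\d u/u$ does not produce another power of $L$. There are three regions to examine.
\begin{itemize}
\item For $u\to0$, (\ref{low}) shows that a particle in the gap has $k_t\lesssim u\mu_z=\sqrt u\,q_t$. It is emitted at an angle much larger than the size of the colour-singlet system, in a direction with no collinear singularity. At each order its probability vanishes like $u$ times powers of $\ln u$. For $u<E_0/\mu_z$, which is $Q<Q_-$, the veto has no effect at all. Using (\ref{fact}) there instead of $\sigma_{\cal V}=\sigma_1$ makes an error suppressed by $E_0/\mu_z$.
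\item For $u\to1$ the quark approaches the gap edge. Soft and collinear emissions give powers of $\ln|1-u|$, which are integrable.
\item For $u>1$ a hard emission is needed, which costs $\alpha_s$. The range of $u$ is limited by $Q<Q_+$, and its logarithmic length does not grow with $L$.
\end{itemize}
The endpoints of the $z$ integral likewise give integrable logarithms. The interval $1-z\lesssim E_0/Q_\delta$, where $\mu_z\lesssim E_0$, is a power correction. So $R$ contributes to $\gamma$ only at order $\alpha\alpha_s(\alpha_sL)^k$.

Now define
\be\label{delta}
\Delta(t)=\int_0^1\frac{\d u}u\,N(u,t),\qquad N=1-G,
\ee
and let $F=\alpha^2\sigma_1$. In the DIS region $F(uQ_z^2)=F(Q_z^2)[1+O(\alpha_s\ln u)]$, and $N$ vanishes as a power of $u$. It follows that
\be
\int^{Q_z^2}\frac{\d Q^2}{Q^2}\,F\,G=\int^{Q_z^2}\frac{\d Q^2}{Q^2}\,F-F(Q_z^2)\,\Delta=\int^{Q_z^2e^{-\Delta}}\frac{\d Q^2}{Q^2}\,F ,
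\ee
where each step holds up to $O(\alpha_s)F$. The vetoed PDF at NLL accuracy is therefore
\be\label{nll}
\boxed{\;x\gamma(x,\mu^2;\delta)=\frac1{2\pi\alpha(\mu^2)}\int_x^1\frac{\d z}z\int_{Q^2_{\min}}^{Q_z^2e^{-\Delta(t_z)}}\frac{\d Q^2}{Q^2}\,\alpha^2(Q^2)\,\sigma_1\;}
\ee
with corrections of order $\alpha\alpha_s(\alpha_sL)^k$ and power corrections. Since $Q_z\propto e^\delta$, the net effect of radiation is to widen the gap by $\Delta/2$ units of rapidity.

The result can also be written in terms of the inclusive $\overline{\rm MS}$ photon PDF. By Eq.~(3.26) of the second paper in~\cite{LUX}, that PDF is given to the same accuracy by the integral in (\ref{nll}) with upper limit $\mu^2/(1-z)$, plus the term $-\frac\alpha{2\pi}\int_x^1\d z\,zF_2$. Subtracting this expression at $\mu=Q_\delta$ gives
\begin{align}\nonumber
\frac{\alpha(\mu^2)}{\alpha(Q_\delta^2)}\,x\gamma(x,\mu^2;\delta)&=x\gamma^{\overline{\rm MS}}(x,Q_\delta^2)\\ \label{msbar}
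&\quad+\frac\alpha{2\pi}\int_x^1\frac{\d z}z\Big\{Y(z)\Big[2\ln\frac{1-z}z-\Delta(t_z)\Big]+z^2\Big\}F_2\Big(\frac xz,Q_\delta^2\Big).
\end{align}

Some remarks are in order. With the same inclusive input, the prescription of~\cite{HKR} gives $Y\ln[(1-z)/z^2]$ for the curly bracket. A structure function calculation with a cut on the Born quark gives (\ref{msbar}) with $\Delta=0$, and the logarithm then has the form found for beam functions in~\cite{MPT}. The term $\Delta$ is of the same order as the others, and it is missing from both.

A description by a PDF requires $Q_z\ll M$. If this fails, one should keep the off-shell hard matrix element, as in~\cite{SF,SC4}. Soft gluons do not change the spin structure of the Born tensor, so the NLL prescription is then to multiply the inclusive $W^{\mu\nu}$ by $\Theta(1-u)G(u,t_z)$ for $Q>Q_-$. An NLL-accurate DIS shower~\cite{PS}, inserted in (\ref{exact}), should reproduce these logarithms numerically.

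\section{The shift of the gap edge}\label{sec:delta}

Label directions by the complex number $c=e^{y_g-y+i\phi}$, so that the allowed region is the unit disc. At large $N_c$, the veto probability of a dipole with ends $a$ and $b$ obeys the BMS equation~\cite{BMS}
\be\label{bms}
\partial_tG_{ab}=\int\d K\,\big[\Theta(1-|c|)\,G_{ac}G_{cb}-G_{ab}\big],\qquad \d K=\frac{\d^2c}{2\pi}\frac{|a-b|^2}{|a-c|^2|c-b|^2},
\ee
with $G=1$ at $t=0$ and $0\le G\le1$. The equation is invariant under the M\"obius maps of the disc~\cite{HU,SZ}. So $G_{ab}$ depends only on $u_{ab}=|a-b|^2/|1-\bar ab|^2$. Our dipole has $a=0$ and $|b|^2=u$. We write
\be
v=|c|^2,\qquad \ell(u)=-\ln(1-u),\qquad \lambda(u)=-\ln u,\qquad J[f]=\int_0^1\frac{\d u}u\,f(u),
\ee
and $\zeta_k=\zeta(k)$.

\subsection{A sum rule}

The azimuthal average of $|c-b|^{-2}$ is $1/|v-u|$, which gives $\int_{|c|>1}\d K=\ell/2$. In terms of $N=1-G$, (\ref{bms}) reads
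\be\label{neq}
\partial_tN=\frac\ell2(1-N)+\int_{|c|<1}\!\d K\,(N_{ac}+N_{cb}-N_{ab})-B,\qquad B=\int_{|c|<1}\!\d K\,N_{ac}N_{cb}.
\ee

To simplify the linear term, remove the regions $u_{ac}<\varepsilon$ and $u_{cb}<\varepsilon$ from the disc. A map of the disc exchanges $a$ and $b$ and preserves this cut, so we may replace $N_{cb}$ by $N_{ac}=N(v)$. For small $\varepsilon$ the removed regions are $|c|^2<\varepsilon$ and $|c-b|^2<\varepsilon(1-u)^2$. On the remaining domain,
\be
\int\d K=\ln\frac u\varepsilon+\frac\ell2,\qquad \int\d K\,v=\frac u2(\ell-\ln\varepsilon).
\ee
Put $N=ug$, and write $2N(v)-N(u)=2v[g(v)-g(u)]+(2v-u)g(u)$. The cutoff cancels, leaving
\be\label{radial}
\partial_tN=\frac\ell2+u\,{\cal H}g-B,\qquad ({\cal H}g)(u)=\int_0^1\d v\,\frac{g(v)-g(u)}{|v-u|}+\lambda(u)\,g(u).
\ee
This is the operator of Marchesini, Mueller and Onofri~\cite{MM}. It is symmetric with respect to the measure $\d u$, and ${\cal H}1=\lambda$. Hence $J[u{\cal H}g]=J[\lambda N]$.

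The nonlinear term can also be integrated. Using $\d u/u=\d^2b/(\pi|b|^2)$,
\be
J[B]=\int_{|c|<1}\frac{\d^2c}{2\pi|c|^2}\,N(v)\int_{|b|<1}\frac{\d^2b}\pi\,\frac{N_{cb}}{|c-b|^2}.
\ee
Substitute $b=(c+w)/(1+\bar cw)$. Then $u_{cb}=|w|^2\equiv v'$ and $\d^2b/|b-c|^2=\d^2w/(|w|^2|1+\bar cw|^2)$. The azimuthal average of $|1+\bar cw|^{-2}$ is $1/(1-vv')$, so
\be
J[B]=\frac12\int_0^1\frac{\d v}v\int_0^1\frac{\d v'}{v'}\,\frac{N(v)N(v')}{1-vv'}=\frac12\sum_{j=0}^\infty N_j^2,\qquad N_j\equiv J[u^jN].
\ee
Note that $N_0=\Delta$. Applying $J$ to (\ref{radial}), we obtain the exact relation
\be\label{sum}
\boxed{\;\frac{\d\Delta}{\d t}=\frac{\zeta_2}2+J[\lambda N]-\frac12\sum_{j=0}^\infty N_j^2\;}
\ee

This has a simple interpretation. Let $y_{\min}$ be the smallest rapidity among the quark and the gluons harder than $E_0$, and put $D=2(y_q-y_{\min})\ge0$. Then $N(u)$ is the probability that $D>\lambda(u)$. Integration by parts gives
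\be
\Delta=\langle D\rangle,\qquad J[\lambda N]=\tfrac12\langle D^2\rangle,\qquad N_j=\frac{1-e_j}j\quad(j\ge1),
\ee
with $e_j=\langle e^{-jD}\rangle$. The sum rule becomes
\be\label{var}
\frac{\d\langle D\rangle}{\d t}=\frac12\,{\rm Var}\,D+\sum_{j=1}^\infty\frac{e_j-e_j^2/2}{j^2}.
\ee
Every term on the right is non-negative.

A bound valid for all $t$ follows. Jensen's inequality gives $e_j\ge e^{-j\Delta}$, and $\xi-\xi^2/2$ increases on $[0,1]$. Therefore
\be
\frac{\d\Delta}{\d t}\ge\Li(e^{-\Delta})-\tfrac12\Li(e^{-2\Delta})=-\Li(-e^{-\Delta})\ge\frac{\zeta_2}2\,e^{-\Delta},
\ee
where the last step uses the concavity of $-\Li(-\xi)$ on $[0,1]$. Integrating from $\Delta(0)=0$,
\be\label{bound}
\Delta(t)\ge\ln\Big(1+\frac{\zeta_2}2\,t\Big).
\ee
At fixed $E_0$, the displacement of the gap edge thus increases without limit as the photon becomes harder.

\subsection{Expansion through four loops}

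Write $N=\sum_kt^kN^{(k)}$ and $\Delta=\sum_kt^k\Delta_k$. The sum rule gives $\Delta_1=\zeta_2/2$ and
\be\label{rec}
(k+1)\Delta_{k+1}=J[\lambda N^{(k)}]-\frac12\sum_{j\ge0}\,\sum_{i=1}^{k-1}N_j^{(i)}N_j^{(k-i)} .
\ee
Clearly $N^{(1)}=\ell/2$. For the next order, note that $\ell(u_{cb})=\ell(u)+\ell(v)+\ln|1-\bar cb|^2$. Expanding the last logarithm and $|c-b|^{-2}$ in Fourier series gives
\be\label{ang}
\int\frac{\d\phi}{2\pi}\,\frac{\ell(u_{cb})}{|c-b|^2}=\frac{\ell(v)-\ell(u)}{v-u}.
\ee
It follows that
\be
\int_{|c|<1}\!\d K\,(\ell_{ac}+\ell_{cb}-\ell_{ab})=\int_u^1\d v\,\frac uv\,\frac{\ell(v)-\ell(u)}{v-u}=\Li(u)+\lambda\ell\equiv I(u).
\ee
From (\ref{neq}) and (\ref{ang}) we then have
\be\label{n2}
N^{(2)}=\frac I4-\frac{\ell^2}8,\qquad B^{(2)}=\frac18\int_0^1\d v\,\frac uv\,\ell(v)\,\frac{\ell(v)-\ell(u)}{v-u}.
\ee
With $S_r=\sum_{i=1}^ji^{-r}$, the moments are
\be
N_0^{(1)}=\frac{\zeta_2}2,\quad N_0^{(2)}=\frac{\zeta_3}4,\quad N_j^{(1)}=\frac{S_1}{2j},\quad N_j^{(2)}=\frac{S_2-S_1^2}{8j}\quad(j\ge1).
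\ee

The remaining integrals reduce, on expanding in $u$, to standard Euler sums~\cite{FS}. Writing $Z=\zeta_2\zeta_3$, we need
\begin{gather}\nonumber
J[\lambda\ell]=\zeta_3,\quad J[\lambda I]=3\zeta_4,\quad J[\lambda\ell^2]=\tfrac12\zeta_4,\quad J[\ell I]=\tfrac74\zeta_4,\quad J[\ell^3]=6\zeta_4,\\ \nonumber
J[I^2]=2\zeta_5,\quad J[\lambda^2I]=8\zeta_5,\quad J[\ell^2I]=11\zeta_5-4Z,\quad J[\lambda^2\ell^2]=8\zeta_5-4Z,\\ \nonumber
\sum_j\frac{S_1}{j^2}=2\zeta_3,\qquad \sum_j\frac{S_1^2}{j^2}=\tfrac{17}4\zeta_4,\qquad \sum_j\frac{S_1^2}{j^3}=\tfrac72\zeta_5-Z,\\
\sum_j\frac{S_1S_2}{j^2}=\zeta_5+Z,\qquad \sum_j\frac{S_1^3}{j^2}=10\zeta_5+Z .
\end{gather}
For $k=1$ and $k=2$, (\ref{rec}) gives
\be
2\Delta_2=\frac{\zeta_3}2,\qquad 3\Delta_3=\frac{11}{16}\zeta_4-\frac18\Big(\zeta_2^2+\frac{17}4\zeta_4\Big)=-\frac5{32}\zeta_4 .
\ee

For $k=3$ we do not need $N^{(3)}$ itself. Equation (\ref{radial}) gives $3N^{(3)}=u{\cal H}(N^{(2)}/u)-B^{(2)}$, and direct integration gives ${\cal H}\lambda=I+\lambda^2/2$. By the symmetry of $\cal H$,
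\be
3J[\lambda N^{(3)}]=J\big[N^{(2)}(I+\tfrac12\lambda^2)\big]-J[\lambda B^{(2)}].
\ee
The first term is $\frac34Z-\frac38\zeta_5$. In the second we use $[\ell(v)-\ell(u)]/(v-u)=\sum_{i,j\ge0}u^iv^j/(i+j+1)$, which gives
\be
8J[\lambda B^{(2)}]=Z+\sum_{j\ge1}\frac{S_1}j\Big(\frac{\zeta_2}j-\frac{S_1}{j^2}\Big)=4Z-\frac72\zeta_5 .
\ee
Thus $J[\lambda N^{(3)}]=Z/12+\zeta_5/48$. Also $\sum_{j\ge0}N_j^{(1)}N_j^{(2)}=Z/8-9\zeta_5/16$, so that $4\Delta_4=7\zeta_5/12-Z/24$. Collecting terms,
\be\label{series}
\boxed{\;\Delta(t)=\frac{\zeta_2}2\,t+\frac{\zeta_3}4\,t^2-\frac{5\zeta_4}{96}\,t^3+\Big(\frac{7\zeta_5}{48}-\frac{\zeta_2\zeta_3}{96}\Big)t^4+O(t^5)\;}
\ee

As a check, for $u\to1$ equations (\ref{radial}) and (\ref{n2}) give $N^{(2)}\to\zeta_2/4-\ell^2/8$ and $N^{(3)}\to\ell^3/48-\zeta_2\ell/8-\zeta_3/12$. Then $\ln G+t\ell/2\to-\pi^2t^2/24+\zeta_3t^3/12$, which are the known hemisphere non-global logarithms~\cite{SZ}.

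Through three loops the full colour dependence can be restored. By non-Abelian exponentiation, the colour factor of $\ln G$ at $k\le3$ loops is $C_FC_A^{k-1}$~\cite{NAE}. So $-\ln G=\kappa(h_1t+h_2t^2+h_3t^3)$, with $\kappa=2C_F/N_c$, $h_1=\ell/2$ and $h_2=I/4$. This gives
\be
\Delta_3=\kappa J[h_3]-\kappa^2J[h_1h_2]+\tfrac16\kappa^3J[h_1^3],
\ee
and the value at $\kappa=1$ fixes $J[h_3]=\zeta_4/24$. Therefore
\be\label{colour}
\Delta=\frac\kappa2\,\zeta_2t+\Big(\frac\kappa2-\frac{\kappa^2}4\Big)\zeta_3t^2+\Big(\frac\kappa{24}-\frac{7\kappa^2}{32}+\frac{\kappa^3}8\Big)\zeta_4t^3+O(t^4).
\ee

\section{Soft survival and estimates for the LHC}\label{sec:lhc}

In a $pp$ collision the gap must also survive soft rescattering between the protons, and we do not improve on the existing models of this~\cite{HKR,SC4}. In those models the survival factor of the large-$Q^2$ component depends on the transverse profile of the quarks, and not on the short-distance emission of the photon. The shift $\Delta$ affects only the latter, so the same factors can be applied to (\ref{nll}).

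To estimate the size of the shift we evaluate (\ref{colour}) at $\kappa=8/9$ and add the large-$N_c$ four-loop term,
\be
\Delta\simeq0.731\,t+0.297\,t^2-0.052\,t^3+0.131\,t^4 .
\ee
Table~\ref{tab} lists some values. It also shows the result for primary emission alone, for which $G=(1-u)^{\kappa t/2}$ and $\Delta=\psi(1+\kappa t/2)+\gamma_E$. The non-global terms increase the shift substantially. For $t\gtrsim1$ the truncated series should be replaced by a solution of (\ref{bms}).

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$t$ & $\Delta$, four loops & Four-loop term & $\Delta$, primary emission\\ \hline
0.3 & 0.25 & 0.001 & 0.20\\
0.6 & 0.55 & 0.017 & 0.37\\
0.9 & 0.95 & 0.086 & 0.52\\ \hline
\end{tabular}
\caption{Values of the shift from the analytic expressions in the text.}\label{tab}
\end{center}
\end{table}

For example, take $M=200$ GeV, $y_M=0$ and $y_g=2.5$, so that $Q_\delta\simeq16$ GeV. At $z=1/4$ we have $\mu_z\simeq50$ GeV and $Q_z^2/M^2\simeq0.08$. With one-loop running and four flavours, $t=0.72\ln[\alpha_s(E_0)/\alpha_s(\mu_z)]$. Taking $\alpha_s=0.13$, $0.30$ and $0.45$ at 50, 2 and 1 GeV gives $t\simeq0.6$ for $E_0=2$ GeV and $t\simeq0.9$ for $E_0=1$ GeV.

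The shift should be compared with the length of the DIS range, $\ln(\mu_z^2/1\,{\rm GeV}^2)\simeq7.8$. If scaling violations are ignored, it lowers the DIS part of the flux at this $z$ by about 7\% and 12\% in the two cases, relative to a cut on the Born quark. These are estimates of scale and not cross section predictions.

Hadronisation corrections to $\Delta$ are governed by $\Lambda_{\rm QCD}/E_0$, and are not removed by increasing $\delta$. For a track threshold of a few hundred MeV, or for $Q_\delta\lesssim E_0$, the perturbative result does not apply. Equation (\ref{exact}) still does. It identifies the $ep$ measurement that fixes these effects, namely the fraction of events with no track at $y<y_p-\delta$. Each collision energy determines the integrand at $Q^2=x(s_{ep}-m^2)$. Data from HERA and the EIC can therefore test the dissociation models used at the LHC on the very quantity that enters the photon flux.

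\section{Conclusions}\label{sec:conc}

We have expressed the photon PDF with a gap veto exactly in terms of an $ep$ cross section. For an energy-flow veto it is finite, and it coincides with the inclusive flux below a calculable virtuality. The formula covers hadronisation, and it reduces the separate vetoing of each parton at higher orders to a standard DIS calculation.

For a perturbative threshold we have raised the accuracy of the distribution of~\cite{HKR} from leading to next-to-leading logarithms. The result is the inclusive structure function integral with the gap edge moved by $\Delta(t)/2$. The function $\Delta$ obeys the sum rule (\ref{sum}) and the bound (\ref{bound}) at large $N_c$. We have calculated it through four loops in that limit, and through three loops with full colour dependence. We have not evaluated the next term, of order $\alpha\alpha_s$, and the soft survival factor remains model dependent.

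\end{document}
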